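\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Sys}{\mathcal{S}}
\newcommand{\sy}[1]{\mathsf{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\To}{\Rightarrow}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\ok}{\mathit{ok}}
\newcommand{\val}{\mathit{val}}
\newcommand{\summary}[1]{\noindent\emph{#1}\medskip}
\newcommand{\topic}[1]{\bigskip\noindent\textbf{\textit{#1}}\ }

\title{Deciding Termination of Ground Higher-Order Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
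Termination of ground term rewriting has been known to be decidable since 1978.
We show that this fails for ground rewriting on simply typed $\lambda$-terms,
combined with $\beta$-reduction. Termination is undecidable already for
orthogonal ground systems over a second-order signature.
The order is optimal: over a first-order signature the problem is decidable, by
an exact finite dependency graph. It is also decidable, at every order, if all
rules have base type.
As a corollary, termination of orthogonal growing systems, which is decidable at
first order, is undecidable at second order.
\end{abstract}

\section{Introduction}

A basic positive result on termination is the theorem of Huet and
Lankford~\cite{HL78}: it is decidable whether a finite term rewrite system
without variables terminates. Decidability has since been extended to
right-ground systems~\cite{Der81}, to almost orthogonal growing
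systems~\cite{NT02}, and to systems whose right-hand sides are linear and
shallow~\cite{GHT07}.

This paper asks whether the theorem survives the step to higher-order rewriting.
There are reasons to expect that it does. Simply typed $\beta$-reduction
terminates, and adding it to a terminating first-order system is
harmless~\cite{BG91,Oka89}. Moreover, a ground rule tests only a fixed finite
pattern, and finite-state properties of simply typed recursive programs are
decidable~\cite{Sta04,Ong06}. To our knowledge the question has not been
answered before.

We work with Algebraic Functional Systems (AFSs)~\cite{JO91}, where
$\beta$-reduction is a rewrite step of its own, and call a rule \emph{ground} if
both sides are closed. The answer is negative, and we find the order at which
decidability is lost.

\begin{theorem}\label{thm:main}
Termination of finite ground AFSs is
\begin{enumerate}[\em(1)]
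\item decidable if all rules have base type, even if their left-hand sides are
  allowed to contain free variables;
\item decidable if the signature is first-order;
\item undecidable if the signature is second-order, even for orthogonal systems.
\end{enumerate}
\end{theorem}

The difference with the first-order case is that a ground rule of functional
type can be applied to an unknown function, and termination must hold for all
such functions. The phenomenon is not tied to the AFS format. From~(3) we derive
that termination of orthogonal growing second-order systems with rules of base
type is undecidable, also in Nipkow's format (Corollary~\ref{cor:growing}).

\topic{Paper Setup}
Earlier work is reviewed in Section~\ref{sec:related}, and notation is fixed in
Section~\ref{sec:prelim}. Section~\ref{sec:base} proves part~(1).
In Section~\ref{sec:model} we build a finite model that describes which patterns
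a term can reach. It is used twice: in Section~\ref{sec:first} for the decision
procedure of part~(2), and in Section~\ref{sec:second} for part~(3).

\section{Background and Related Work}\label{sec:related}

\summary{In this section, we compare Theorem~\ref{thm:main} with known results,
and say where the techniques in its proof come from.}

\topic{Decidable classes}
The classes in~\cite{HL78,Der81,NT02,GHT07} are all first-order. By the
modularity theorem of Breazu-Tannen and Gallier~\cite{BG91} and
Okada~\cite{Oka89}, they stay decidable when $\beta$-reduction is added. That
theorem does not cover right-hand sides with abstractions, so it gives neither
(1) nor~(2). Our proof of~(1) combines Dershowitz's loop argument~\cite{Der81}
with Tait's computability method~\cite{Tai67}.

The results of Statman~\cite{Sta04} and Ong~\cite{Ong06} concern the behaviour of
one given program. Termination of a rewrite system is a statement about all
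terms, which is why (3) does not conflict with them. The model of
Section~\ref{sec:model} is of a kind familiar from that area; see for
instance~\cite{Aeh07}.

\topic{Dependency pairs}
The dependency pair method of Arts and Giesl~\cite{AG00} reduces termination to
the absence of infinite chains of function calls. Kop and van
Raamsdonk~\cite{KR12} define dynamic chains for AFSs, which also contain
$\beta$-steps followed by a move to a subterm. They show that these chains
characterise termination of left-linear systems. Their dependency graph cannot be
computed in general, and has to be approximated. In Section~\ref{sec:first} we
use their combination of $\beta$-steps and subterm steps, and label each call
with values in the finite model. Over a first-order signature the resulting graph
is computable and loses no information.

\topic{Undecidability in the simply typed $\lambda$-calculus}
Closest to~(3) are Loader's theorems that $\lambda$-definability~\cite{Loa01} and
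$\beta$-matching~\cite{Loa03} are undecidable, and Urzyczyn's work on
intersection type inhabitation~\cite{Urz09}. We take from Urzyczyn a string
rewriting problem, and the idea of naming positions in a word by bound variables.
Restricting the shape of a solution by an additional evaluation is an idea from
the proofs for $\beta$-matching by Loader~\cite{Loa03} and
Dudenhefner~\cite{Dud25}.

In those problems the unknown is a pure $\lambda$-term. In ours it may contain
every symbol of the rewrite system, including the constants that signal success.
We rule out such terms with two families of constants that block each other.
The same device lets the unknown be a first-order function, which keeps the
signature second-order.

\section{Preliminaries}\label{sec:prelim}

\summary{In this section, we define AFSs and collect some standard facts on
their termination.}

\topic{Types and Terms}
Types are built from base types $\iota$ with the constructor $\To$. A base type
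has order $0$, and $\sigma_1\To\dots\To\sigma_n\To\iota$ with $n>0$ has order one
more than the largest order of a $\sigma_i$. A \emph{signature} is a finite set of
typed function symbols. A symbol or signature is \emph{first-order}
(\emph{second-order}) if its types have order at most~$1$ (at most~$2$). A
\emph{constant} is a symbol of base type.

Terms are the simply typed $\lambda$-terms over the signature, modulo
$\alpha$-conversion. Symbols are curried and may be partially applied. We write
$s\rhd t$ if $t$ is a strict subterm of $s$. A variable that becomes free in such
a step is taken to be fresh.

\topic{Rules and Rewriting}
A \emph{rule} $l\to r$ consists of two terms of the same type, called the type of
the rule. Here $l$ is a $\beta$-normal term $f\,l_1\cdots l_k$ with $f$ a symbol,
and every free variable of $r$ is free in $l$. The rule is \emph{right-ground} if
$r$ is closed, and \emph{ground} if $l$ is closed too. An \emph{AFS} $\R$ is a
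finite set of rules over a signature. Its rewrite relation is given by
\[
C[l\gamma]\to C[r\gamma]\quad(l\to r\in\R)
\qquad\text{and}\qquad
C[(\lambda x.s)\,t]\to C[s[x:=t]],
\]
for contexts $C$ and substitutions $\gamma$. Steps of the second kind are also
written $\to_\beta$. The relation $\to$ is finitely branching. A term
\emph{terminates} if it has no infinite reduction, and $\R$ terminates if all
terms do. An AFS is \emph{orthogonal} if it is left-linear and its left-hand sides
do not overlap.

\begin{example}\label{ex:go}
Take $\sy{tt},\sy{ff}:\sy{bool}$, $\sy{not}:\sy{bool}\To\sy{bool}$ and
$\sy{go}:\sy{bool}\To\sy{bool}\To\sy{bool}$. The ground systems $\R_1$ and $\R_2$
both have the rules $\sy{not}\,\sy{tt}\to\sy{ff}$ and
$\sy{not}\,\sy{ff}\to\sy{tt}$, and one further rule:
\[
\R_1:\ \ \sy{go}\,\sy{tt}\to\lambda x.\,\sy{go}\,(\sy{not}\,x)\,x
\qquad\qquad
\R_2:\ \ \sy{go}\,\sy{tt}\to\lambda x.\,\sy{go}\,(\sy{not}\,x)\,(\sy{not}\,x).
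\]
In both systems all right-hand sides are normal forms. For a first-order ground
system this would imply termination. But $\R_1$ has the cycle
$\sy{go}\,\sy{tt}\,\sy{ff}\to^+\sy{go}\,(\sy{not}\,\sy{ff})\,\sy{ff}\to
\sy{go}\,\sy{tt}\,\sy{ff}$. We will see that $\R_2$ terminates.
\end{example}

\topic{Termination}
A step in a subterm is also a step in the whole term. So a sequence of $\to$- and
$\rhd$-steps with infinitely many $\to$-steps yields an infinite reduction. In
particular ${\to_\beta}\cup{\rhd}$ is well-founded, since simply typed
$\beta$-reduction terminates.

\begin{lemma}\label{lem:head}
Let $s_1,\dots,s_m$ be terminating terms.
\begin{enumerate}[\em(1)]
\item If $x$ is a variable, then $x\,s_1\cdots s_m$ terminates.
\item If $m\geq1$ and $t[x:=s_1]\,s_2\cdots s_m$ terminates, then so does
  $(\lambda x.t)\,s_1\cdots s_m$.
\item If $f\,s_1\cdots s_m$ does not terminate, then there are a rule
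  $f\,l_1\cdots l_k\to r$ with $k\leq m$, a substitution $\gamma$ and reductions
  $s_i\to^*s_i'$ such that $s_i'=l_i\gamma$ for $i\leq k$ and
  $r\gamma\,s'_{k+1}\cdots s'_m$ does not terminate.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2) the term $t$ terminates, because $\to$ is closed under substitution. So in
all three cases an infinite reduction must eventually take a step at the head. In
(1) there is no such step. In (2) it is a $\beta$-step, and leads to a reduct of
$t[x:=s_1]\,s_2\cdots s_m$. In (3) it uses a rule.
\end{proof}

A term $s:\sigma_1\To\dots\To\sigma_n\To\iota$ is \emph{computable} if
$s\,t_1\cdots t_n$ terminates for all computable $t_i:\sigma_i$. Computability is
preserved by application and by reduction. By simultaneous induction on types,
using Lemma~\ref{lem:head}(1), variables are computable and computable terms
terminate.

\begin{lemma}\label{lem:comp}
A term is computable if all symbols in it are. In particular, an AFS terminates if
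all its symbols are computable.
\end{lemma}

\begin{proof}
For such a term $s$, induction on $s$ shows that $s\gamma$ is computable whenever
$\gamma$ maps variables to computable terms. The case of an abstraction is
Lemma~\ref{lem:head}(2), and the other cases are immediate. Now take the identity
for $\gamma$.
\end{proof}

\section{Rules of Base Type}\label{sec:base}

\summary{In this section, we show that the first-order argument for right-ground
systems works at every order, provided that no rule has a functional type.}

\begin{lemma}\label{lem:rhs}
Let all rules of $\R$ be right-ground and of base type. Then $\R$ terminates if
and only if all its right-hand sides terminate.
\end{lemma}

\begin{proof}
Suppose that the right-hand sides terminate, and let $f\,t_1\cdots t_n$ have base
type, with all $t_i$ computable. If this term does not terminate, apply
Lemma~\ref{lem:head}(3). The rule obtained has base type, so $k=n$, and it is
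right-ground, so $r\gamma=r$. Hence $r$ does not terminate, a contradiction. Thus
all symbols are computable, and Lemma~\ref{lem:comp} applies. The converse is
trivial.
\end{proof}

\begin{theorem}\label{thm:base}
Termination is decidable for AFSs whose rules are right-ground and of base type.
\end{theorem}

\begin{proof}
Write $r_\rho$ for the right-hand side of a rule $\rho$. Let $\rho\succ\rho'$ if
some reduction from $r_\rho$ has a step that uses $\rho'$. In that case
$r_\rho\to^+C[r_{\rho'}]$ for some context $C$, since $r_{\rho'}$ is closed. So if
$\succ$ has a cycle, then $\R$ does not terminate.

Suppose that $\succ$ has no cycle. We show by induction on $\succ$ that every
$r_\rho$ terminates. Let $\R_\rho=\{\rho'\mid\rho\succ\rho'\}$. By the induction
hypothesis the right-hand sides of $\R_\rho$ terminate in $\R$, hence in
$\R_\rho$. By Lemma~\ref{lem:rhs} the system $\R_\rho$ terminates. Every reduction
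from $r_\rho$ is a reduction in $\R_\rho$, so $r_\rho$ terminates. Another
application of Lemma~\ref{lem:rhs} shows that $\R$ terminates.

Now explore the reduction trees of all right-hand sides, breadth first. If $\R$
terminates, these trees are finite by K\"onig's Lemma and the exploration ends.
Otherwise a cycle of $\succ$ appears after finitely many steps.
\end{proof}

\section{A Finite Model}\label{sec:model}

\summary{In this section, we interpret terms in finite lattices. The value of a
term of base type lists the patterns to which it reduces.}

The \emph{algebraic terms} are defined inductively: they are the terms
$f\,t_1\cdots t_n$ of base type with $f$ a first-order symbol and all $t_i$
algebraic. A ground AFS is \emph{algebraic} if in each left-hand side
$f\,l_1\cdots l_k$ all $l_i$ are algebraic. The symbol $f$ may have any order. Over
a first-order signature, every closed $\beta$-normal term of base type is
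algebraic, so every ground AFS is algebraic.

Fix an algebraic ground AFS $\R$. Let $Q$ be the finite set of all subterms of base
type of the arguments $l_i$ of its left-hand sides.

\begin{definition}[The Model]\label{def:model}
For a base type $\iota$, let $D_\iota$ consist of the sets of elements of $Q$ of
type $\iota$, ordered by inclusion. Let $D_{\sigma\To\tau}$ consist of the monotone
functions from $D_\sigma$ to $D_\tau$, ordered pointwise. Each $D_\sigma$ is a
finite lattice, with order $\sqsubseteq$ and least element $\bot$.

Given values $I_f$ for the symbols and a valuation $\alpha$ of the variables, the
value $\sem{s}^I_\alpha$ of a term is defined as usual, reading application as
function application and abstraction as function formation. For
$f:\sigma_1\To\dots\To\sigma_n\To\iota$ put
\begin{align*}
\Phi(I)_f(a_1,\dots,a_n)={}&\{f\,q_1\cdots q_n\in Q\mid q_i\in a_i\text{ for all }i\}\\
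&{}\cup\bigcup\{\sem{r}^I(a_{k+1},\dots,a_n)\mid
   f\,l_1\cdots l_k\to r\in\R,\ l_i\in a_i\text{ for }i\leq k\},
\end{align*}
where the first set is empty if $f$ is not first-order. The operator $\Phi$ is
monotone. Let $J$ be its least fixed point, and write $\sem{s}_\alpha$ for
$\sem{s}^J_\alpha$. Variables for which we specify no value are given the value
$\bot$. In particular, $\sem{s}$ is the value of $s$ when all variables are $\bot$.
\end{definition}

The fixed point is reached by finitely many iterations from $\bot$, so all values
can be computed. As in any such model, values are monotone in the valuation and
invariant under $\beta\eta$-conversion, and $\sem{s\gamma}_\alpha$ is the value of
$s$ under the valuation $x\mapsto\sem{x\gamma}_\alpha$.

\begin{lemma}\label{lem:model}
\begin{enumerate}[\em(1)]
\item If $s\to t$, then $\sem{s}\sqsupseteq\sem{t}$.
\item If $s$ has base type and $q\in Q$, then $q\in\sem{s}$ if and only if
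  $s\to^*q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on $q$ gives $q\in\sem{q}$ for all $q\in Q$. Since $J=\Phi(J)$, it
follows that $\sem{l}\sqsupseteq\sem{r}$ for every rule $l\to r$. A $\beta$-step
does not change the value, and contexts are monotone. This proves (1), and with it
the `if' part of (2).

For `only if', we relate values $a$ to terms $s$ of the same type. At a base type,
$a\Vdash s$ means that $s\to^*q$ for all $q\in a$. At a functional type it means
that $a(b)\Vdash s\,t$ whenever $b\Vdash t$. By induction on types, $\bot\Vdash s$
always holds, and $a\Vdash s'$ implies $a\Vdash s$ if $s\to s'$. Using the latter
for abstractions, induction on $s$ gives
\begin{equation}\label{eq:fund}
\text{if $I_f\Vdash f$ for all $f$ and $\alpha(x)\Vdash x\gamma$ for all $x$,
then $\sem{s}^I_\alpha\Vdash s\gamma$.}
\end{equation}

Assume that $I_f\Vdash f$ for all $f$. We show that $\Phi(I)_f\Vdash f$. Let
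$a_i\Vdash t_i$ for all $i$, and let $q\in\Phi(I)_f(a_1,\dots,a_n)$. If
$q=f\,q_1\cdots q_n$ comes from the first set, then $t_i\to^*q_i$ for all $i$, so
$f\,t_1\cdots t_n\to^*q$. If $q$ comes from a rule $f\,l_1\cdots l_k\to r$, then
$t_i\to^*l_i$ for $i\leq k$. Thus $f\,t_1\cdots t_n\to^+r\,t_{k+1}\cdots t_n$, and
this term reduces to $q$ because $\sem{r}^I\Vdash r$ by~\eqref{eq:fund}.

Iterating from $\bot$ we obtain $J_f\Vdash f$ for all $f$. Then~\eqref{eq:fund},
with $\gamma$ the identity, gives $\sem{s}\Vdash s$.
\end{proof}

\section{First-Order Signatures}\label{sec:first}

\summary{In this section, we associate a finite graph to a ground AFS over a
first-order signature, and show that the AFS terminates exactly when the graph has
no cycle.}

Throughout this section the signature is first-order and $\R$ is ground. Rules may
have functional types, and their right-hand sides may contain $\beta$-redexes of
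any order.

\subsection{The Call Graph}

Let $V$ be the set of values $\sem{s}$ of terms $s$ of base type, open or closed.
We regard values of different base types as different.

\begin{lemma}\label{lem:values}
The set $V$ is the least set that contains the empty value of each base type and
is closed under all functions $J_f$. In particular it can be computed.
\end{lemma}

\begin{proof}
A variable of base type has the empty value, and
$J_f(\sem{s_1},\dots,\sem{s_n})=\sem{f\,s_1\cdots s_n}$. So $V$ has both closure
properties. Conversely, every element of $V$ is the value of a $\beta$-normal term
of base type. If the head of that term is a variable, its value is empty. If the
head is a symbol, its arguments are smaller $\beta$-normal terms of base type, and
we use induction.
\end{proof}

For a term $w$, let $\Sub(w)$ be the set of terms that can be reached from $w$ by
zero or more steps of ${\to_\beta}\cup{\rhd}$. Up to the names of the variables
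that become free, this set is finite and can be computed.

\begin{definition}[Call Graph]\label{def:graph}
A \emph{call} is a tuple $(f;a_1,\dots,a_m)$, where
$f:\iota_1\To\dots\To\iota_n\To\iota$ is a symbol, $0\leq m\leq n$, and $a_i\in V$
has type $\iota_i$. The \emph{call graph} has the calls as nodes. Its edges leaving
$(f;a_1,\dots,a_m)$ are obtained as follows.
\begin{enumerate}[(1)]
\item Choose a rule $f\,l_1\cdots l_k\to r$ with $k\leq m$ and $l_i\in a_i$ for
  $i\leq k$.
\item Let $w=r\,x_{k+1}\cdots x_m$ with fresh variables $x_j$, and let
  $\alpha(x_j)=a_j$.
\item For each term $g\,u_1\cdots u_p\in\Sub(w)$ with $g$ a symbol and $p\geq0$,
  add an edge to $(g;\sem{u_1}_\alpha,\dots,\sem{u_p}_\alpha)$.
\end{enumerate}
\end{definition}

The target of such an edge is a call. Indeed, each $u_i$ has base type because $g$
is first-order, and if $a_j=\sem{t_j}$ for all $j$, then
$\sem{u_i}_\alpha=\sem{u_i[\vec{x}:=\vec{t}\,]}\in V$.

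\subsection{Cycles and Termination}

\begin{lemma}\label{lem:cycle}
If the call graph has a cycle, then $\R$ does not terminate.
\end{lemma}

\begin{proof}
Say that $f\,s_1\cdots s_m$ \emph{realises} the call $(f;a_1,\dots,a_m)$ if
$\sem{s_i}\supseteq a_i$ for all $i$. By the definition of $V$, every call is
realised by some term.

Let $s=f\,s_1\cdots s_m$ realise a call, and consider an edge leaving that call,
in the notation of Definition~\ref{def:graph}. Put $\gamma(x_j)=s_j$. By
Lemma~\ref{lem:model}(2) we have $s_i\to^*l_i$ for $i\leq k$, so $s\to^+w\gamma$.
From $w\gamma$ we reach $(g\,u_1\cdots u_p)\gamma$ by steps of
${\to_\beta}\cup{\rhd}$. Since $\sem{x_j\gamma}\supseteq\alpha(x_j)$, monotonicity
gives $\sem{u_i\gamma}\supseteq\sem{u_i}_\alpha$. So this term realises the target
of the edge. Going round the cycle forever gives a sequence of $\to$- and
$\rhd$-steps with infinitely many $\to$-steps.
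\end{proof}

\begin{lemma}\label{lem:acyclic}
If the call graph has no cycle, then $\R$ terminates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp} it suffices to prove the following claim for every call
$(f;a_1,\dots,a_m)$:
\begin{quote}
if each $s_i$ terminates and $\sem{s_i}\subseteq a_i$, then $f\,s_1\cdots s_m$
terminates.
\end{quote}
The graph is finite and has no cycle, so by induction we may assume the claim for
all successors of the call. Suppose that $f\,s_1\cdots s_m$ does not terminate.
Lemma~\ref{lem:head}(3) gives a rule $f\,l_1\cdots l_k\to r$ and reducts $s_i'$ of
the $s_i$ such that $s_i'=l_i$ for $i\leq k$ and $r\,s'_{k+1}\cdots s'_m$ does not
terminate. By Lemma~\ref{lem:model} we have $l_i\in a_i$ for $i\leq k$, and
$\sem{s_j'}\subseteq a_j$ for $j>k$. Take $w$ and $\alpha$ as in
Definition~\ref{def:graph}, and put $\gamma(x_j)=s_j'$.

We show that $u\gamma$ terminates for every $u\in\Sub(w)$. For $u=w$ this is the
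desired contradiction. We use a second induction, on ${\to_\beta}\cup{\rhd}$.
\begin{itemize}
\item If $u=x_j$, then $u\gamma=s_j'$ terminates. As $x_j$ has base type, it is not
  the head of any other term.
\item If $u=y\,u_1\cdots u_p$ for another variable $y$, then all $u_i\gamma$
  terminate by the second induction hypothesis. Apply Lemma~\ref{lem:head}(1).
\item If $u=\lambda y.v$, then $v\gamma$ terminates by the second induction
  hypothesis, and hence so does $u\gamma$.
\item If $u=(\lambda y.v)\,u_1\cdots u_p$ with $p\geq1$, then all $u_i\gamma$ and
  $(v[y:=u_1]\,u_2\cdots u_p)\gamma$ terminate by the second induction hypothesis.
  Apply Lemma~\ref{lem:head}(2).
\item If $u=g\,u_1\cdots u_p$, then all $u_i\gamma$ terminate by the second
  induction hypothesis, and $\sem{u_i\gamma}\subseteq\sem{u_i}_\alpha$. The call
  $(g;\sem{u_1}_\alpha,\dots,\sem{u_p}_\alpha)$ is a successor of
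  $(f;a_1,\dots,a_m)$, so $u\gamma$ terminates by the first induction hypothesis.
  \qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:first}
Termination is decidable for ground AFSs over a first-order signature.
\end{theorem}

\begin{proof}
Compute $J$, then $V$, then the call graph, and test it for a cycle. The answer is
correct by Lemmas~\ref{lem:cycle} and~\ref{lem:acyclic}.
\end{proof}

\begin{example}
For both systems of Example~\ref{ex:go} we find
$V=\{\emptyset,\{\sy{tt}\},\{\sy{ff}\}\}$. In the graph of $\R_1$, the call
$(\sy{go};\{\sy{tt}\},\{\sy{ff}\})$ has an edge to itself. In the graph of $\R_2$,
only calls $(\sy{go};\{\sy{tt}\},a)$ could lie on a cycle. The only edge between
such calls leads from $a=\{\sy{ff}\}$ to $a=\{\sy{tt}\}$. So $\R_2$ terminates.
\end{example}

\section{Second-Order Signatures}\label{sec:second}

\summary{In this section, we reduce an undecidable string rewriting problem to
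termination of orthogonal ground systems over a second-order signature.}

A \emph{simple semi-Thue system} $\Sys$ consists of a finite alphabet $\Sigma$
containing $0$ and $1$, and rules $a_kb_k\leadsto c_kd_k$ for $1\leq k\leq K$, where
$a_k,b_k,c_k,d_k\in\Sigma$. We call $\Sys$ \emph{solvable} if $0^n\leadsto^*1^n$ for
some $n\geq1$.

\begin{theorem}[Urzyczyn~\cite{Urz09}; see also~\cite{Dud25}]\label{thm:thue}
It is undecidable whether a simple semi-Thue system is solvable.
\end{theorem}

\subsection{Intuition}

The model of Section~\ref{sec:model} is finite at every order. What breaks at second
order is Lemma~\ref{lem:values}: a normal term may now have arbitrarily many nested
binders, and we can no longer tell which values are taken by terms.

We use these binders to describe a derivation in $\Sys$. There is one bound variable
for each boundary between two neighbouring letters. The derivation is checked
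separately for each letter, and the value of the variable tells whether the letter
lies directly to the left of that boundary, directly to the right of it, or
elsewhere. One rule, for a symbol $\sy{loop}$, starts a cycle when it is given a
function that passes this check.

An arbitrary function could cheat, for instance by returning the successful result
at once. We therefore evaluate it in two modes, $\sy{real}$ and $\sy{test}$, which
use disjoint sets of constants. A constant or auxiliary symbol written into the
function by hand blocks one of the two evaluations.

\subsection{The System}

Fix $\Sys$. There are five base types, $\sy{mode}$, $\sy{role}$, $\sy{cell}$,
$\sy{triple}$ and $\sy{o}$, and the following constants.
\[
\begin{array}{l|l|l}
\text{type}&\text{real constants}&\text{test constant}\\\hline
\sy{mode}&\sy{real}&\sy{test}\\
\sy{role}&\sy{N},\ \sy{L},\ \sy{R}&\bullet\\
\sy{cell}&\text{the letters of }\Sigma\text{, and }\sy{err}&\bullet\\
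\sy{triple}&\langle u_1,u_2,u_3\rangle\text{ for }u_i\in\{0,1\}&\bullet
\end{array}
\]
The three constants $\bullet$ are different symbols, told apart by their types. The
remaining symbols are
\[
\begin{array}{ll}
\sy{start}:\sy{mode}\To\sy{cell}&
\sy{step}_k:\sy{role}\To\sy{cell}\To\sy{cell}\quad(1\leq k\leq K)\\
\sy{end}:\sy{cell}\To\sy{triple}&
\sy{join}:\sy{triple}\To\sy{triple}\To\sy{triple}\To\sy{triple}\\
\sy{guard}:\sy{triple}\To\sy{triple}\qquad&
\sy{new}:\sy{mode}\To(\sy{role}\To\sy{triple})\To\sy{triple}\\
&\sy{loop}:\sy{triple}\To\sy{triple}\To(\sy{mode}\To\sy{triple})\To\sy{o}.
\end{array}
\]
For real constants $e:\sy{role}$ and $a:\sy{cell}$ define $\delta_k(e,a)$ by
\[
\delta_k(\sy{N},a)=a,\qquad\delta_k(\sy{L},a_k)=c_k,\qquad\delta_k(\sy{R},b_k)=d_k,
\]
and $\delta_k(e,a)=\sy{err}$ in all other cases. Note that
$\delta_k(e,\sy{err})=\sy{err}$. Let $[a]$ be the bit $1$ if $a$ is the letter $1$,
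and the bit $0$ otherwise.

\begin{definition}[The System $\R_\Sys$]
The rules of $\R_\Sys$ are as follows. Here $e$, $a$, $u$, $v$ and $w$ range over the
real constants of the appropriate types, $u_i$ is the $i$-th bit of $u$, and $b$
ranges over bits.
\[
\begin{array}{rclcrcl}
\sy{start}\ \sy{real}&\to&0&&\sy{start}\ \sy{test}&\to&\bullet\\
\sy{step}_k\ e\ a&\to&\delta_k(e,a)&&\sy{step}_k\,\bullet\,\bullet&\to&\bullet\\
\sy{end}\ a&\to&\langle[a],[a],1\rangle&&\sy{end}\,\bullet&\to&\bullet\\
\sy{join}\ u\ v\ w&\to&\langle u_1,\ v_1,\ u_3\wedge w_2\rangle&&
  \sy{guard}\,\bullet&\to&\bullet\\
\sy{new}\ \sy{real}&\to&\lambda H.\,\sy{join}\,(H\,\sy{N})\,(H\,\sy{L})\,(H\,\sy{R})&&
  \sy{new}\ \sy{test}&\to&\lambda H.\,\sy{guard}\,(H\,\bullet)\\
\sy{loop}\ \langle b,1,1\rangle\,\bullet&\to&
  \lambda F.\,\sy{loop}\,(F\,\sy{real})\,(F\,\sy{test})\,F
\end{array}
\]
\end{definition}

This is a finite ground AFS over a second-order signature. The arguments of its
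left-hand sides are constants, which have no rules, so it is algebraic and
orthogonal. The set $Q$ consists of all constants. By Definition~\ref{def:model}, a
constant $c$ has the value $\{c\}$. For $g$ one of $\sy{start}$, $\sy{step}_k$,
$\sy{end}$, $\sy{join}$ and $\sy{guard}$, the set $J_g(A_1,\dots,A_n)$ consists of
the right-hand sides of those rules $g\,q_1\cdots q_n\to q$ with all $q_i\in A_i$.
Finally, $J_{\sy{new}}(A,h)$ is the union of
\begin{equation}\label{eq:new}
\begin{array}{ll}
J_{\sy{join}}\bigl(h(\{\sy{N}\}),h(\{\sy{L}\}),h(\{\sy{R}\})\bigr)&
  \text{if }\sy{real}\in A\text{, and}\\[2pt]
J_{\sy{guard}}\bigl(h(\{\bullet\})\bigr)&\text{if }\sy{test}\in A.
\end{array}
\end{equation}

\subsection{The Intended Arguments}

Fix a variable $x:\sy{mode}$, and variables $y_1,y_2,\dots$ of type $\sy{role}$.

\begin{definition}[Plan]
A \emph{plan} $\pi$ consists of a number $n\geq0$ and a sequence
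$(k_1,j_1),\dots,(k_m,j_m)$ with $m\geq0$, $1\leq k_i\leq K$ and $1\leq j_i\leq n$. It
is \emph{correct} if $0^{n+1}$ is rewritten to $1^{n+1}$ by applying, for
$i=1,\dots,m$ in turn, rule $k_i$ to the letters at positions $j_i$ and $j_i+1$. We
associate to $\pi$ the terms
\begin{align*}
B_\pi&=\sy{step}_{k_m}\,y_{j_m}\,(\cdots(\sy{step}_{k_1}\,y_{j_1}\,(\sy{start}\,x))\cdots),\\
T_\pi&=\sy{new}\,x\,(\lambda y_1.\cdots\sy{new}\,x\,(\lambda y_n.\,\sy{end}\,B_\pi)\cdots).
\end{align*}
\end{definition}

So $\Sys$ is solvable if and only if there is a correct plan.

\begin{lemma}\label{lem:plan}
For every plan $\pi$:
\begin{enumerate}[\em(1)]
\item $T_\pi[x:=\sy{test}]\to^*\bullet$;
\item there is a real constant $u$ such that $T_\pi[x:=\sy{real}]$ has the value
  $\{u\}$ and reduces to $u$, and $u_2=u_3=1$ if and only if $\pi$ is correct.
\end{enumerate}
In both reductions, each step with a rule for $\sy{new}$ can be followed at once by
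the $\beta$-step that it creates.
\end{lemma}

\begin{proof}
For (1), unfold the symbols $\sy{new}$ from the outside in. This replaces every $y_j$
by $\bullet$, after which the rules for test constants apply from the inside out.

For (2), let $\vec{e}\in\{\sy{N},\sy{L},\sy{R}\}^n$. With $x:=\sy{real}$ and
$\vec{y}:=\vec{e}$, the term $B_\pi$ reduces to a real constant $\val(\vec{e}\,)$ and
has the value $\{\val(\vec{e}\,)\}$. Put $\ok(\vec{e}\,)=[\val(\vec{e}\,)]$.

For $1\leq p\leq n+1$, let $\vec{e}_p$ be the word that has $\sy{R}$ at position $p-1$
and $\sy{L}$ at position $p$, as far as these positions exist, and $\sy{N}$ elsewhere.
Run through the steps of $\pi$, starting from $0^{n+1}$. As long as they are
applicable, the constant computed so far for $\vec{e}_p$ is the $p$-th letter of the
current word. At the first step that is not applicable, the constant for one of its two
positions becomes $\sy{err}$, and it stays $\sy{err}$. Hence
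\begin{equation}\label{eq:correct}
\pi\text{ is correct}\quad\Longleftrightarrow\quad
\ok(\vec{e}_p)=1\text{ for all }1\leq p\leq n+1.
\end{equation}

Define sets of words of length $d$ by $W_1(0)=W_2(0)=\{\varepsilon\}$,
$W_3(0)=\emptyset$, and
\[
W_1(d+1)=\sy{N}\,W_1(d),\qquad W_2(d+1)=\sy{L}\,W_1(d),\qquad
W_3(d+1)=\sy{N}\,W_3(d)\cup\sy{R}\,W_2(d).
\]
Then $W_2(n)=\{\vec{e}_1\}$ and $W_3(n)=\{\vec{e}_2,\dots,\vec{e}_{n+1}\}$. Let
$t_0=\sy{end}\,B_\pi$ and $t_{d+1}=\sy{new}\,x\,(\lambda y_{n-d}.\,t_d)$, so that
$t_n=T_\pi$. Take $\vec{e}\in\{\sy{N},\sy{L},\sy{R}\}^{n-d}$, and substitute
$\sy{real}$ for $x$ and $\vec{e}$ for $y_1,\dots,y_{n-d}$ in $t_d$. We claim that the
result has the value $\{u\}$ and reduces to $u$, where
\[
u_i=\bigwedge_{\vec{z}\in W_i(d)}\ok(\vec{e}\,\vec{z}\,)\qquad(i=1,2,3).
\]
For $d=0$ this is the rule for $\sy{end}$. For $d+1$, the rule for
$\sy{new}\ \sy{real}$ and $\beta$-reduction give $\sy{join}$ applied to the instances
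of $t_d$ for $\vec{e}\,\sy{N}$, $\vec{e}\,\sy{L}$ and $\vec{e}\,\sy{R}$. By
\eqref{eq:new} this does not change the value. The rule for $\sy{join}$ combines the
three results exactly as in the recursion for the $W_i$. This proves the claim, and (2)
follows from the case $d=n$ and~\eqref{eq:correct}.
\end{proof}

\subsection{Arbitrary Arguments}

We next show that only plans survive both evaluations. Let $Y$ be a finite set of
variables of type $\sy{role}$. A \emph{real valuation} for $Y$ maps $x$ to
$\{\sy{real}\}$ and each $y\in Y$ to one of $\{\sy{N}\}$, $\{\sy{L}\}$, $\{\sy{R}\}$.
The \emph{test valuation} for $Y$ maps $x$ to $\{\sy{test}\}$ and each $y\in Y$ to
$\{\bullet\}$. Both map all other variables to $\bot$.

\begin{definition}[Live Term]
A term of base type is \emph{$Y$-live} if its value under some real valuation for $Y$
contains a real constant, and its value under the test valuation for $Y$ contains a
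test constant.
\end{definition}

\begin{lemma}\label{lem:live}
Let $t$ be a $Y$-live term in $\eta$-long $\beta$-normal form.
\begin{enumerate}[\em(1)]
\item If $t:\sy{mode}$, then $t=x$. If $t:\sy{role}$, then $t\in Y$.
\item If $t:\sy{cell}$, then $t=\sy{start}\,x$, or $t=\sy{step}_k\,y\,t'$ with $y\in Y$
  and $t'$ a $Y$-live term.
\item If $t:\sy{triple}$, then $t=\sy{end}\,t'$ with $t'$ a $Y$-live term, or
  $t=\sy{new}\,x\,(\lambda y.\,t')$ with $t'$ a $(Y\cup\{y\})$-live term.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the head of $t$. It is not a variable outside $Y\cup\{x\}$, for then all
values in question would be empty. It is not a constant $c$, for the value would always
be $\{c\}$, and $c$ is not both real and test. No other symbol has result type
$\sy{mode}$ or $\sy{role}$, so this proves (1).

The head is not $\sy{join}$, which yields only real constants, nor $\sy{guard}$, which
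yields only $\bullet$. It is not $\sy{loop}$, whose result type is $\sy{o}$.

Suppose that the head is $\sy{start}$, $\sy{step}_k$ or $\sy{end}$. A rule for these
symbols has a real right-hand side only if all its arguments are real, and a test
right-hand side only if all its arguments are test constants. So all arguments of $t$
are $Y$-live, and (1) gives the stated form.

There remains $t=\sy{new}\,t_0\,(\lambda y.\,t')$, where we may take $y\notin Y$. A
real constant in the value of $t$ must come from the first line of~\eqref{eq:new}. So
under some real valuation the value of $t_0$ contains $\sy{real}$, and after adding
$y\mapsto\{\sy{N}\}$ the value of $t'$ contains a real constant. A test constant must
come from the second line. So under the test valuation the value of $t_0$ contains
$\sy{test}$, and after adding $y\mapsto\{\bullet\}$ the value of $t'$ contains
$\bullet$. Thus $t'$ is $(Y\cup\{y\})$-live and $t_0$ is $Y$-live. By (1), $t_0=x$.
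\end{proof}

Call a term $s:\sy{mode}\To\sy{triple}$ \emph{successful} if
$s\ \sy{real}\to^*\langle b,1,1\rangle$ for some bit $b$, and
$s\ \sy{test}\to^*\bullet$. The term $s$ need not be closed or terminating.

\begin{lemma}\label{lem:success}
There is a successful term if and only if $\Sys$ is solvable.
\end{lemma}

\begin{proof}
If $\pi$ is a correct plan, then $\lambda x.\,T_\pi$ is successful by
Lemma~\ref{lem:plan}.

Conversely, let $s$ be successful. We may assume that $x$ is not free in $s$. Let $t$
be the $\eta$-long $\beta$-normal form of $s\,x$. Values are invariant under
$\beta\eta$-conversion, so Lemma~\ref{lem:model}(2) gives
\[
\langle b,1,1\rangle\in\sem{s\ \sy{real}}=\sem{t}_{x\mapsto\{\sy{real}\}}
\qquad\text{and}\qquad
\bullet\in\sem{s\ \sy{test}}=\sem{t}_{x\mapsto\{\sy{test}\}}.
\]
Hence $t$ is $\emptyset$-live. Repeated use of Lemma~\ref{lem:live} shows that $t=T_\pi$
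for some plan $\pi$. By Lemma~\ref{lem:plan}(2), the first of the two values is a
singleton $\{u\}$. So $u=\langle b,1,1\rangle$, and $\pi$ is correct.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{thm:second}
The system $\R_\Sys$ terminates if and only if $\Sys$ is not solvable. Hence
termination is undecidable for orthogonal ground AFSs over a second-order signature.
\end{theorem}

\begin{proof}
If $\Sys$ is solvable, take a successful term $s$. For a suitable bit $b$ we get the
cycle
\begin{equation}\label{eq:loop}
\sy{loop}\,\langle b,1,1\rangle\bullet s\ \to^+\
\sy{loop}\,(s\ \sy{real})\,(s\ \sy{test})\,s\ \to^*\
\sy{loop}\,\langle b,1,1\rangle\bullet s.
\end{equation}

Suppose that $\Sys$ is not solvable. By Lemma~\ref{lem:comp} it suffices to show that
all symbols are computable. In each case we apply the symbol to computable arguments
and use Lemma~\ref{lem:head}(3).
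\begin{itemize}
\item For a first-order symbol, a step at the head gives a constant, which is a normal
  form. So all first-order symbols are computable.
\item For $\sy{new}\,t\,h$, a step at the head gives $r\,h'$, where $r$ is a right-hand
  side for $\sy{new}$ and $h'$ is a reduct of $h$. All symbols in $r$ are first-order,
  so $r$ is computable by Lemma~\ref{lem:comp}. As $h'$ is computable, $r\,h'$
  terminates.
\item For $\sy{loop}\,t_1\,t_2\,s$, a step at the head gives
  $(\lambda F.\,\sy{loop}\,(F\,\sy{real})\,(F\,\sy{test})\,F)\,s'$ with $s'$
  computable. By Lemma~\ref{lem:head}(2) we need only show that
  $\sy{loop}\,(s'\,\sy{real})\,(s'\,\sy{test})\,s'$ terminates. Its three arguments are
  computable, and so terminate. If the term itself did not, then $s'$ would be
  successful by Lemma~\ref{lem:head}(3). This contradicts Lemma~\ref{lem:success}.
\end{itemize}
Since $\R_\Sys$ can be computed from $\Sys$, undecidability follows from
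Theorem~\ref{thm:thue}.
\end{proof}

Theorems~\ref{thm:base}, \ref{thm:first} and~\ref{thm:second} together prove
Theorem~\ref{thm:main}.

\subsection{Growing Rules}

Call a rule $f\,l_1\cdots l_k\to r$ \emph{growing} if each free variable of $r$ occurs
in the left-hand side only as one of the arguments $l_i$. For first-order systems that
are growing and almost orthogonal, termination is decidable~\cite{NT02}. At second
order it is not. This also holds for Nipkow's higher-order rewrite systems
(HRSs)~\cite{Nip91}, in which terms are kept in $\eta$-long $\beta$-normal form and all
rules have base type.

\begin{corollary}\label{cor:growing}
Termination is undecidable for finite orthogonal growing systems over a second-order
signature whose rules all have base type. This holds both for AFSs and for HRSs.
\end{corollary}

\begin{proof}
Obtain $\R'_\Sys$ from $\R_\Sys$ by replacing the rules for $\sy{new}$ and $\sy{loop}$
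with
\begin{align*}
\sy{new}\ \sy{real}\ H&\to\sy{join}\,(H\,\sy{N})\,(H\,\sy{L})\,(H\,\sy{R}),\\
\sy{new}\ \sy{test}\ H&\to\sy{guard}\,(H\,\bullet),\\
\sy{loop}\,\langle b,1,1\rangle\bullet F&\to\sy{loop}\,(F\,\sy{real})\,(F\,\sy{test})\,F.
\end{align*}
This system has the required form. A step with one of the new rules is a step of
$\R_\Sys$ followed by a $\beta$-step. If $\R'_\Sys$ is read as an HRS, each of its steps
is an AFS step of $\R'_\Sys$ followed by $\beta$-normalisation. So if $\Sys$ is not
solvable, then $\R'_\Sys$ terminates in both readings, by Theorem~\ref{thm:second}.

If $\pi$ is a correct plan, take $s=\lambda x.\,T_\pi$, which is in $\eta$-long
$\beta$-normal form. By the last sentence of Lemma~\ref{lem:plan}, the
cycle~\eqref{eq:loop} can be carried out with the new rules. Its remaining $\beta$-steps
contract the redexes that arise when an abstraction is substituted for $H$ or $F$. They
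can be performed directly after the step that creates them, so this is also a cycle of
the HRS.
\end{proof}

\section{Conclusion}

We have shown that the theorem of Huet and Lankford does not extend to higher-order
rewriting. Classified by the order of the signature, termination of ground AFSs is
decidable at order one and undecidable from order two. Undecidability needs ground rules
of functional type. If these are excluded, termination is decidable at every order, but
only as long as the right-hand sides stay closed: growing rules of base type already
restore undecidability.

Two finer questions are not settled here. Our reduction uses rules whose types have
order two, and we do not know whether termination is decidable over a higher-order
signature when the type of every rule has order at most one. We have also not determined
the complexity of the two decidable cases.

\end{document}
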